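# A short proof of the existence of the weak adiabatic limit in theories with massless particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duch proved that the Wightman and Green functions of Epstein–Glaser perturbation theory exist, for a suitable normalization of the time-ordered products, in all four-dimensional models whose vertices have dimension four, or have dimension three and contain a massive field. We give a short proof of this theorem, including the existence of the normalization. The proof uses one notion, the order of a distribution under large dilations, and two elementary estimates. It involves no splitting of distributions.

## 1 Introduction

In causal perturbation theory [EG73] every interaction vertex is multiplied by a Schwartz function $g$, and the interacting fields are then well defined order by order. To obtain the physical Wightman and Green functions one replaces $g(x)$ by $g(\epsilon x)$, takes vacuum expectation values (VEVs) and lets $\epsilon\searrow0$. This is the weak adiabatic limit. When massless particles are present, its existence is an infrared (IR) problem.

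### 1.1 Earlier constructions

Green functions of models with massless particles were constructed with Feynman integrals by Lowenstein [Low76] and by Breitenlohner and Maison [BM77]. Steinmann [Ste93] obtained the Wightman functions of the $\varphi^4$ model.

In the causal approach, the weak adiabatic limit was established by Epstein and Glaser [EG73] for massive models, and by Blanchard and Seneor [BS75] for quantum electrodynamics and the massless $\varphi^4$ model. The general theorem is due to Duch [Duc17, Duc18], and we know of no other proof at this level of generality. His argument follows a regularity condition in momentum space through two operations: the multiplication of distributions, and the splitting of a causal distribution into advanced and retarded parts.

### 1.2 Summary of results

We prove Duch's theorem, which has two parts.

1. Suppose that all vertices have dimension four, or that all have dimension three and contain a massive field. Then the time-ordered products can be chosen to satisfy the usual ultraviolet bound together with an IR normalization condition **N.wAL** (Theorem 3.7).
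2. Under **N.wAL** the weak adiabatic limit exists to all orders, for arbitrary composite fields and Schwartz test functions. It does not depend on the switching functions, and it is the same for retarded and advanced fields (Theorem 3.8).

These are Theorems 5.6.1 and 5.6.2 of [Duc17]. No result of [BS75, Duc17, Duc18] is used in our proof.

### 1.3 Structure and notation

Section 2 recalls the standard framework and Section 3 contains the proof. The theorems of [Duc17] also include auxiliary statements about IR-indices. Our proof does not need them, but we recover them in Appendix A.

We write $\langle X\rangle$ for the VEV of $X$, $|x|$ for the Euclidean norm, and $\phi_\epsilon(x):=\phi(\epsilon x)$. The symbol $O(\epsilon^\infty)$ means $O(\epsilon^\sigma)$ for every $\sigma$, as $\epsilon\searrow0$.

A translation-invariant $t\in\mathcal S'(\mathbb R^{4n})$ is determined by $\underline t(\xi):=t(\xi_1,\dots,\xi_{n-1},0)$. We set $\xi_n:=0$ and $\xi+z:=(\xi_1+z,\dots,\xi_n+z)$, so that
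$$t(\phi)=\underline t\Big(\int d^4z\,\phi(\xi+z)\Big).\tag{1.1}$$

## 2 Outline of causal perturbation theory

### 2.1 Free fields

The model is built from finitely many components $A_i$ of free scalar, ghost, vector (Gupta–Bleuler) and Dirac fields, each massive or massless. A *generator* is a symbol $a=\partial^\alpha A_i$. Its dimension is $|\alpha|+\frac32$ for Dirac fields and $|\alpha|+1$ otherwise. Thus every generator has dimension at least one.

Let $\mathcal F$ be the free graded-commutative algebra on the generators. It is graded by dimension and by fermion number. Its monomials $A^s$ are labelled by multi-indices $s$ on the set of generators, and $B^{(s)}$ denotes the corresponding derivative of $B\in\mathcal F$. We call $s$ *massless* if $A^s$ contains no massive generator.

The two-point function of generators $a,a'$ vanishes unless they have the same mass $M$. In that case
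$$\langle a(x)a'(x')\rangle=\int d\mu_M(k)\,P(k)\,e^{-ik\cdot(x-x')},\qquad d\mu_M(k)=\frac{d^4k}{(2\pi)^3}\,\theta(k^0)\,\delta(k^2-M^2),\tag{2.1}$$
where $P$ is a polynomial. If $M=0$, then $P$ is homogeneous of degree $\dim a+\dim a'-2$.

For a list $I=(B_1(x_1),\dots,B_n(x_n))$ and $s=(s_1,\dots,s_n)$ we abbreviate
$$I^{(s)}:=\big(B_1^{(s_1)}(x_1),\dots,B_n^{(s_n)}(x_n)\big),\qquad {:}A^s{:}\;:=\;{:}A^{s_1}(x_1)\cdots A^{s_n}(x_n){:}\,,\qquad \dim s:=\sum_j\dim A^{s_j}.$$

If $t$ is translation invariant, then $t\,{:}A^s{:}$ is an operator-valued tempered distribution. Products of such operators obey Wick's theorem [EG73, Theorem 0 and §4]. That is, $t(x)\,{:}A^s{:}\;t'(x')\,{:}A^{s'}{:}$ is a finite sum of Wick products of the uncontracted generators, with coefficients
$$\pm(t\otimes t')\,W,\qquad W(x,x')=\prod_j\big\langle a_j(x_{p_j})\,a'_j(x'_{p'_j})\big\rangle.\tag{2.2}$$
The product in (2.2) is defined by inserting (2.1); we write it out in (3.3).

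### 2.2 Time-ordered products

The time-ordered products $T(I)$ are operator-valued tempered distributions, multilinear in $B_1,\dots,B_n\in\mathcal F$, with the following properties.

- **A.1** They are translation covariant.
- **A.2** $\langle T(I)\rangle=0$ unless the total fermion number of $I$ is zero.
- **A.3** $T(I)=\sum_s\pm\frac1{s!}\langle T(I^{(s)})\rangle\,{:}A^s{:}$ (Wick expansion).
- **A.4** $T(\emptyset)=\mathbb 1$, $T(B(x))={:}B(x){:}$, and an argument equal to $1$ may be omitted.
- **A.5** They are graded-symmetric.
- **A.6** $T(I_1,I_2)=T(I_1)T(I_2)$ if no point of $I_1$ is in the causal past of a point of $I_2$.

Signs written as $\pm$ come from reordering fermions or from inverting a series, and their values will not matter. Products of time-ordered products again satisfy **A.1**–**A.3** [EG73, §4].

We use **A.6** only in the following situation. For a future-directed timelike vector $e$, call $x$ *later* than $x'$ if $e\cdot x>e\cdot x'$. Then **A.6** applies when all points of $I_1$ are later than all points of $I_2$.

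The ultraviolet behaviour is restricted by a bound on the Steinmann scaling degree [Ste71]. It contains a fixed constant $\mathbf c\in\{0,1\}$.

- **N.SD** For homogeneous $B_j$ one has $\operatorname{sd}\langle T(I)\rangle\le\sum_j(\dim B_j+\mathbf c)$.

**Theorem 2.1** ([EG73, BF00]). *Let $n\ge2$, and suppose that the products with fewer than $n$ arguments satisfy **A.1**–**A.6** and **N.SD**. Then there is a product with $n$ arguments which satisfies them too. Another one is obtained, through **A.3**, by adding to its VEVs any graded-symmetric multilinear map $v$ which for homogeneous $B_j$ has the form*
$$v=\sum_{|\gamma|\le\omega}c_\gamma\,\partial^\gamma\big[\delta(x_1-x_n)\cdots\delta(x_{n-1}-x_n)\big],\qquad\omega=\sum_j(\dim B_j+\mathbf c)-4(n-1),\tag{2.3}$$
*and which vanishes if the total fermion number is non-zero or some $B_j$ is constant.*

The theorem is usually stated for $\mathbf c=0$, but the constant plays no role in its proof. The scaling degree of (2.2) is at most $\operatorname{sd}t+\operatorname{sd}t'+\sum_j(\dim a_j+\dim a_j')$ [BF00, Lemma 6.6], and extension to the diagonal preserves the scaling degree [BF00, §5]. The bound in **N.SD** is additive over the arguments, so it survives both steps.

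### 2.3 Wightman and Green functions with IR regularization

Let $S(g)=T\exp\big(i\sum_j\int g_jB_j\big)$ be the generating functional of the time-ordered products. The test function of a fermionic $B_j$ is taken to be Grassmann-odd. The series $S(g)^{-1}$ generates the anti-time-ordered products $\overline T(I)$. Each of these is a linear combination of products $T(I_1)\cdots T(I_p)$ over partitions of $I$.

Take two lists
$$I=(B_1(y_1),\dots,B_n(y_n)),\qquad J=(C_1(x_1),\dots,C_m(x_m)),\qquad n\ge0,\ m\ge1,$$
and divide $J$ into consecutive groups $J_1,\dots,J_p$. The grouping is arbitrary and is suppressed in the notation. Let $g$ carry the test functions of $I$, and $h_a$ those of $J_a$. Put
$$\mathcal R(g):=\prod_{a=1}^pS(g)^{-1}S(g+h_a),\qquad\mathcal A(g):=\prod_{a=1}^pS(g+h_a)S(g)^{-1}=S(g)\,\mathcal R(g)\,S(g)^{-1}.\tag{2.4}$$
The products $\operatorname{Ret}(I;J)$ and $\operatorname{Adv}(I;J)$ are $(-i)^{n+m}$ times the coefficients of $\mathcal R$ and $\mathcal A$ that are linear in each test function. They are combinations of products of time-ordered products, so they satisfy **A.1**–**A.3**.

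A model is given by homogeneous vertices $\mathcal L_1,\dots,\mathcal L_{\mathrm q}\in\mathcal F$ of fermion number zero. Let $I$ consist of vertices. The terms of the regularized Wightman functions ($p=m$) and Green functions ($p=1$) are constant multiples of
$$\langle\operatorname{Ret}(I;J)\rangle(g_\epsilon\otimes f)\qquad\text{or}\qquad\langle\operatorname{Adv}(I;J)\rangle(g_\epsilon\otimes f).$$
Here $f\in\mathcal S(\mathbb R^{4m})$, and $g\in\mathcal S(\mathbb R^{4n})$ is a product of switching functions with $g(0)=1$. The *weak adiabatic limit exists* if both expressions converge as $\epsilon\searrow0$ to a common limit independent of $g$.

## 3 Wightman and Green functions

### 3.1 Idea of proof

We measure a distribution $t$ by the power of $\epsilon$ in $t(\phi_\epsilon)$. This power has two properties.

- It can be checked locally, away from the origin, up to finitely many derivatives of $\delta$ (Lemma 3.2).
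- It is additive under products of operators, because massless contractions are homogeneous and massive ones are negligible (Lemma 3.5).

Near any point other than the origin, causality factorizes a product into products of lower order. Hence only the $\delta$-terms remain to be understood at each order. For time-ordered products, **N.wAL** says precisely that they are absent. For retarded products at most one of them survives, and its coefficient is the adiabatic limit.

### 3.2 Mathematical preliminaries

**Definition 3.1.** A distribution $t\in\mathcal S'(\mathbb R^N)$ has *IR degree* $d\in\mathbb R$ if $t(\phi_\epsilon)=O(\epsilon^\sigma)$ for all $\sigma<d$ and all $\phi\in\mathcal S(\mathbb R^N)$. It has IR degree $d$ *away from the origin* if every non-zero point has a neighbourhood $U$ such that this estimate holds for all $\phi\in C_c^\infty(U)$.

We record some immediate consequences.

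1. IR degree $d$ implies every smaller IR degree, and each tempered distribution has some IR degree.
2. By the Banach–Steinhaus theorem, the constant in $O(\epsilon^\sigma)$ is bounded by a Schwartz seminorm of $\phi$. Hence IR degrees add under tensor products.
3. By (1.1), a translation-invariant $t$ has IR degree $d$ if and only if $\underline t$ has IR degree $d+4$.
4. The distribution $\delta$ has IR degree $0$. A non-zero combination of the $\partial^\gamma\delta$ with $|\gamma|<d$ does not have IR degree $d$.

**Lemma 3.2.** *Let $t\in\mathcal S'(\mathbb R^N)$ have IR degree $d$ away from the origin. Then there are numbers $b_\gamma$, $|\gamma|<d$, such that*
$$t-\sum_{|\gamma|<d}\frac{(-1)^{|\gamma|}}{\gamma!}\,b_\gamma\,\partial^\gamma\delta$$
*has IR degree $d$. Moreover, $t(x^\gamma\phi_\epsilon)\to b_\gamma\,\phi(0)$ for $|\gamma|<d$ and every $\phi\in\mathcal S(\mathbb R^N)$.*

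*Proof.* Choose $\chi\in C_c^\infty(\{|x|<2\})$ equal to $1$ for $|x|\le1$. Put $\psi(x)=\chi(x)-\chi(2x)$, $\psi_0=\chi$, and $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$. Then $\sum_j\psi_j=1$. Let $k=\lceil d\rceil$ and fix $\sigma\in(k-1,d)$.

By a partition of unity, the hypothesis applies to all test functions supported in $\frac12\le|x|\le2$. The Banach–Steinhaus theorem then gives $C$ and $r$ such that
$$|t(\psi_j\rho)|\le C\,2^{-j\sigma}\,\|\psi\,\rho(2^j\cdot)\|_{C^r}\qquad(j\ge1,\ \rho\in C^\infty).\tag{3.1}$$
In particular the series $b_\gamma:=\sum_{j\ge0}t(\psi_jx^\gamma)$ converges for $|\gamma|\le k-1$, that is, for $|\gamma|<d$.

Let $\rho$ be $\phi$ minus its Taylor polynomial of degree $k-1$ at zero, with $\rho=\phi$ if $k\le0$. Then
$$t(\phi_\epsilon)-\sum_{|\gamma|<d}\frac{b_\gamma}{\gamma!}\,\epsilon^{|\gamma|}\,\partial^\gamma\phi(0)=\sum_{j\ge0}t(\psi_j\rho_\epsilon).\tag{3.2}$$
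The term $j=0$ is $O(\epsilon^k)$. For the other terms we use
$$\|\psi\,\rho(\lambda\,\cdot)\|_{C^r}\le C\min(\lambda^k,\lambda^{k-1})\qquad(\lambda>0).$$
This follows from Taylor's theorem when $\lambda\le1$, and from the rapid decay of $\phi$ when $\lambda\ge1$. With $\lambda_j=2^j\epsilon$, the terms $j\ge1$ therefore sum to at most
$$C\epsilon^\sigma\sum_{j\ge1}\min\big(\lambda_j^{\,k-\sigma},\lambda_j^{\,k-1-\sigma}\big)\le C'\epsilon^\sigma,$$
because $k-1<\sigma<k$. This proves the first claim. For the second, apply (3.2) to $x^\gamma\phi$ and divide by $\epsilon^{|\gamma|}$. ∎

### 3.3 Product

Let $t$ be translation invariant and let $W$ be as in (2.2). Insert (2.1) and integrate first over the common translation $z$ of the points $x$. This gives
$$\big((t\otimes t')W\big)(\phi)=(\underline t\otimes t')(\Phi),\tag{3.3}$$
where, with $K=\sum_jk_j$,
$$\Phi(\xi,x')=\int\prod_j\Big[d\mu_{M_j}(k_j)\,P_j(k_j)\,e^{-ik_j\cdot(\xi_{p_j}-x'_{p'_j})}\Big]\hat\phi(K,\xi,x'),\qquad\hat\phi(K,\xi,x')=\int d^4z\,e^{-iK\cdot z}\phi(\xi+z,x').$$

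The function $\hat\phi$ is Schwartz in all its variables. On the domain of integration $|k_j|\le\sqrt2\,K^0$ and $M_j\le K^0$. Also $\mu_M\{k^0\le E\}\le CE^2$, uniformly in $M$. Hence the decay of $\hat\phi$ in $K$ absorbs every polynomial in the $k_j$, and $\Phi$ is Schwartz.

Formula (3.3) does not use translation invariance of $t'$. In particular it remains valid when $t'$ is multiplied by a Schwartz function of some of its variables.

**Lemma 3.3.** *Let $t,t'$ have IR degrees $d,d'$, and let one of them be translation invariant.*

*(A) If all contractions in $W$ are massless, then $(t\otimes t')W$ has IR degree $d+d'+D$, where $D=\sum_j(\dim a_j+\dim a'_j)$.*

*(B) If some contraction is massive, then $(t\otimes t')W$ has every IR degree.*

*Proof.* We treat the case of invariant $t$; the other case differs only by signs in the exponentials. Replace $\phi$ by $\phi_\epsilon$ in (3.3) and substitute $k_j\to\epsilon k_j$, $z\to z/\epsilon$. This gives
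$$\big((t\otimes t')W\big)(\phi_\epsilon)=\epsilon^{-4}\,(\underline t\otimes t')\big(\Phi^{[\epsilon]}(\epsilon\,\cdot)\big),$$
where $\Phi^{[\epsilon]}$ is $\Phi$ with $d\mu_{M_j}(k_j)P_j(k_j)$ replaced by $\epsilon^2\,d\mu_{M_j/\epsilon}(k_j)P_j(\epsilon k_j)$.

In case (A), homogeneity gives $\Phi^{[\epsilon]}=\epsilon^D\Phi$, and $\underline t\otimes t'$ has IR degree $d+4+d'$. In case (B), the integral extends only over $K^0\ge M_j/\epsilon$ for some $M_j>0$. Hence $\Phi^{[\epsilon]}=O(\epsilon^\infty)$ in $\mathcal S$. ∎

We now pass to operators. Consider finite sums $X=\sum_st_s\,{:}A^s{:}$ in which each $t_s$ is a translation-invariant distribution multiplied by a fixed function $f$. Here $f$ is either $1$ or a Schwartz function of some of the variables. If $f=1$, we call $X$ *covariant*.

**Definition 3.4.** $X$ has *IR degree* $d$ if it has such a representation in which $t_s$ has IR degree $d-\dim s$ for every massless $s$.

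Taking $s=0$ shows that $\langle X\rangle$ then has IR degree $d$.

**Lemma 3.5.** *Let $X,X'$ depend on disjoint sets of variables and have IR degrees $d,d'$. If one of them is covariant, then $XX'$ has IR degree $d+d'$.*

*Proof.* Apply Wick's theorem to $t_s\,{:}A^s{:}\;t'_{s'}\,{:}A^{s'}{:}$. Terms with an uncontracted massive generator are subject to no condition. Terms with a massive contraction are covered by Lemma 3.3(B).

In the remaining terms $s$ and $s'$ are massless. By Lemma 3.3(A) the coefficient has IR degree $d+d'-(\dim s+\dim s'-D)$. The bracket is the total dimension of the uncontracted generators, as required. ∎

### 3.4 Normalization of the time-ordered products

A *subvertex* is a polynomial $\mathcal L_l^{(u)}$ with massless $u$. Its *weight* is $\dim A^u$. The weight $w(I)$ of a list of subvertices is the sum of their weights. Thus $w(I)=0$ if all $u$ vanish, and $w(I)\ge1$ otherwise.

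If $s$ is massless, then $I^{(s)}$ either has a zero entry or is, up to signs, a list of subvertices of weight $w(I)+\dim s$.

Write $t_I:=\langle T(I)\rangle$. Duch's normalization condition is the following.

- **N.wAL** For every non-empty list $I$ of subvertices, every $|\gamma|<4-w(I)$ and every Schwartz function $\phi$,
$$\lim_{\epsilon\searrow0}\underline t_I(\xi^\gamma\phi_\epsilon)=0 .$$

Equivalently, the derivatives of order less than $4-w(I)$ of the Fourier transform of $\underline t_I$ vanish at zero in the sense of Łojasiewicz [Łoj57]. For $|I|=1$ the condition says that the constant $t_I$ vanishes if $w(I)<4$.

**Lemma 3.6.** *Suppose that $t_I$ has IR degree $-w(I)$ for all lists of fewer than $n$ subvertices.*

*(A) For all such lists, $T(I)$ has IR degree $-w(I)$.*

*(B) For each list $I$ of $n$ subvertices there is a unique distribution*
$$v_I=\sum_{|\gamma|<4-w(I)}c_\gamma\,\partial^\gamma\big[\delta(x_1-x_n)\cdots\delta(x_{n-1}-x_n)\big]$$
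*such that $t_I-v_I$ has IR degree $-w(I)$. The condition **N.wAL** holds for $I$ if and only if $v_I=0$.*

*Proof.* Part (A) follows from **A.3**, since $w(I^{(s)})=w(I)+\dim s$ for massless $s$.

For $n=1$, part (B) is clear: $t_I$ is a constant, and a non-zero constant has IR degree $-4$ and no larger one.

Let $n\ge2$ and $\xi\ne0$. Timelike vectors span $\mathbb R^4$, so there is a future-directed timelike $e$ for which $e\cdot\xi_1,\dots,e\cdot\xi_n$ are not all equal. We can therefore divide $I$ into non-empty lists $I_1,I_2$ with all points of $I_1$ later than all points of $I_2$. These inequalities define an open set that is invariant under translations and dilations. On this set
$$T(I)=\pm T(I_1)T(I_2).$$
By (A) and Lemma 3.5, the right-hand side has IR degree $-w(I)$. Hence $\underline t_I$ has IR degree $4-w(I)$ away from the origin. Lemma 3.2 now provides $v_I$ and identifies its coefficients with the limits in **N.wAL**, up to non-zero factors. Uniqueness is consequence 4 of Definition 3.1. ∎

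The models considered in [Duc17] are the following.

**Assumption.** One of these two conditions holds.

1. Every $\mathcal L_l$ has dimension $3$, each of its monomials contains a massive generator, and $\mathbf c=1$.
2. Every $\mathcal L_l$ has dimension $4$, and $\mathbf c=0$.

**Theorem 3.7.** *(A) The condition **N.wAL** holds if and only if $t_I$ has IR degree $-w(I)$ for every list $I$ of subvertices. In that case every product $T(I_1)\cdots T(I_p)$ over a partition of $I$ has IR degree $-w(I)$, and so does $\overline T(I)$.*

*(B) Under the Assumption, there are time-ordered products satisfying both **N.SD** and **N.wAL**. More precisely, suppose that both conditions hold for fewer than $n$ arguments. Then any product with $n$ arguments given by Theorem 2.1 can be corrected to satisfy **N.wAL** by a counterterm (2.3) containing only terms with $|\gamma|<\omega$.*

*Proof.* Part (A) follows by induction on $|I|$ from Lemmas 3.6 and 3.5.

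For (B), first let $n=1$. The number $\langle\mathcal L_l^{(u)}\rangle$ is the constant term of $\mathcal L_l^{(u)}$. It vanishes in case 1, and in case 2 it vanishes unless the weight is $4$. So **N.wAL** holds.

Let $n\ge2$. By induction, the hypothesis of Lemma 3.6 is satisfied. Let $\mathcal V\subset\mathcal F$ be the span of the subvertices, which is a graded subspace. Under the Assumption, a non-zero subvertex $B$ has weight $4-\mathbf c-\dim B$. Hence the weight is well defined on homogeneous elements of $\mathcal V$, and Lemma 3.6(B) extends to lists of such elements. For these lists $4-w(I)$ equals the number $\omega$ in (2.3).

The uniqueness of $v_I$ implies that it is multilinear and graded-symmetric, and that it vanishes whenever $t_I$ does. In particular it vanishes if the total fermion number is non-zero. It also vanishes if an argument is constant, because $1\in\mathcal V$ is possible only in case 2, where $1$ has weight $4$.

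Choose a projection $\pi:\mathcal F\to\mathcal V$ that preserves dimension and fermion number. Then $-v_{(\pi B_1,\dots,\pi B_n)}$ is a counterterm allowed by Theorem 2.1. After it is added, $t_I$ has IR degree $-w(I)$ for all lists of $n$ subvertices, so **N.wAL** holds for them. ∎

### 3.5 Existence of the weak adiabatic limit

**Theorem 3.8.** *Suppose that the time-ordered products satisfy **N.wAL**. Let $I$ be a list of $n\ge0$ subvertices, let $J$ be any list of $m\ge1$ elements of $\mathcal F$ with any grouping, and let $f\in\mathcal S(\mathbb R^{4m})$. Then there is a number $c$, equal to zero if $w(I)>0$, such that*
$$\langle F(I;J)\rangle(g_\epsilon\otimes f)=c\,g(0)+O(\epsilon^\sigma)\tag{3.4}$$
*for both $F=\operatorname{Ret}$ and $F=\operatorname{Adv}$, all $g\in\mathcal S(\mathbb R^{4n})$ and all $\sigma<1-w(I)$.*

*In particular, taking $w(I)=0$, the weak adiabatic limit exists and is approached at the rate $O(\epsilon^\sigma)$ for every $\sigma<1$.*

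*Proof.* By linearity we may take the entries of $J$ homogeneous. We regard $f$ as a multiplier and scale all the variables $(y,x)\in\mathbb R^{4(n+m)}$ together. For an operator $X$ put $X^\circ:=X-\langle X\rangle\mathbb 1$.

We prove the following two statements by induction on $n$, for all $I$ and $J$ at once.

- (a) $f\langle\operatorname{Ret}(I;J)\rangle-c\,\delta$ has IR degree $1-w(I)$ for some constant $c$, which is zero if $w(I)>0$.
- (b) $f\operatorname{Ret}^\circ(I;J)$ has IR degree $1-w(I)$.

*Step 1: (b) for fewer than $n$ subvertices implies (a) for $n$.* By Lemma 3.2 it suffices to show that $\tau:=f\langle\operatorname{Ret}(I;J)\rangle$ has IR degree $1-w(I)$ away from the origin.

Consider first a point $(y,x)$ with $x\ne0$. If $\phi$ has compact support in $\{x\ne0\}$, the rapid decay of $f$ gives $f\phi_\epsilon=O(\epsilon^\infty)$ in $\mathcal S$. Hence $\tau(\phi_\epsilon)=O(\epsilon^\infty)$. For $n=0$ there are no other points, which starts the induction.

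Consider now a point $(y,0)$ with $y\ne0$. Choose a future-directed timelike $e$ such that not all $e\cdot y_j$ vanish. If some are positive, let $I'$ consist of the entries with $e\cdot y_j>0$. Otherwise let $I'$ consist of the entries with $e\cdot y_j<0$. Then $I'\neq\emptyset$. In an open cone around $(y,0)$, the points of $I'$ are all later, or all earlier, than every other point of $I$ and $J$.

Let $g'$ carry the test functions of $I'$, and $g$ those of $I\setminus I'$. Take all test functions to be supported near a given point of this cone.

- If $I'$ is later, then $S(g'+g+h_a)=S(g')S(g+h_a)$, and likewise without $h_a$. Hence $\mathcal R(g+g')=\mathcal R(g)$. The right-hand side does not depend on $g'$, so $\operatorname{Ret}(I;J)=0$ in the cone.

- If $I'$ is earlier, the factor $S(g')$ stands on the right, and
$$\mathcal R(g+g')=S(g')^{-1}\mathcal R(g)S(g')=\langle\mathcal R(g)\rangle+S(g')^{-1}\mathcal R^\circ(g)S(g').$$
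Here we used that $\langle\mathcal R(g)\rangle$ is Grassmann-even by **A.2**, so that it commutes with $S(g')$. The first term does not depend on $g'$. Hence, in the cone,
$$\operatorname{Ret}(I;J)=\sum_{I_1\sqcup I_2=I'}\pm\,\overline T(I_1)\operatorname{Ret}^\circ(I\setminus I';J)\,T(I_2).$$
Multiply this by $f$. By the inductive hypothesis, Theorem 3.7(A) and Lemma 3.5, each term has IR degree
$$-w(I_1)+\big(1-w(I\setminus I')\big)-w(I_2)=1-w(I).$$

The cone is invariant under dilations, so $\tau$ satisfies the required estimate near $(y,0)$. This proves (a).

*Step 2: (a) for $n$ implies (b) for $n$.* By (a), $f\langle\operatorname{Ret}(I;J)\rangle$ always has IR degree $\min(0,1-w(I))$. The Wick expansion of $\operatorname{Ret}^\circ(I;J)$ contains only terms with $s=(s',s'')\ne0$, where $s'$ acts on $I$ and $s''$ on $J$. For massless $s$, the coefficient $f\langle\operatorname{Ret}(I^{(s')};J^{(s'')})\rangle$ has IR degree
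$$\min\big(0,\,1-w(I)-\dim s'\big)\ \ge\ 1-w(I)-\dim s .$$
The inequality holds because $\dim s\ge1$ and $\dim s\ge\dim s'$. This proves (b) and completes the induction.

*Step 3: the advanced product.* By (2.4), $\mathcal A(g)=\langle\mathcal R(g)\rangle+S(g)\mathcal R^\circ(g)S(g)^{-1}$. Therefore
$$\langle\operatorname{Adv}(I;J)\rangle-\langle\operatorname{Ret}(I;J)\rangle=\sum_{I_1\sqcup I_2\sqcup I_3=I}\pm\big\langle T(I_1)\operatorname{Ret}^\circ(I_2;J)\,\overline T(I_3)\big\rangle .$$
After multiplication by $f$, the right-hand side has IR degree $1-w(I)$, by (b), Theorem 3.7(A) and Lemma 3.5. So (a) holds for $\operatorname{Adv}$ with the same constant $c$.

*Step 4: conclusion.* Let $\chi\in C_c^\infty(\mathbb R^{4m})$ equal $1$ near zero. Then $(1-\chi_\epsilon)f=O(\epsilon^\infty)$ in $\mathcal S$, while the seminorms of $g_\epsilon$ grow at most polynomially in $1/\epsilon$. Hence
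$$\langle F(I;J)\rangle(g_\epsilon\otimes f)=\big(f\langle F(I;J)\rangle\big)\big((g\otimes\chi)_\epsilon\big)+O(\epsilon^\infty),$$
and (3.4) follows from (a). ∎

By the Banach–Steinhaus theorem, $f\mapsto c$ is a tempered distribution. The Assumption and **N.SD** were needed only to impose **N.wAL**, and they play no part in Theorem 3.8.

### 3.6 Comparison with the method of Blanchard, Seneor and Duch

Several elements are taken from the earlier work. The condition **N.wAL** and the use of $\mathbf c=1$ for vertices of dimension three are Duch's. The plan of two inductions, one for time-ordered products and one for interacting fields, comes from [BS75, Duc17]. The conjugation (2.4) and the cancellation of its vacuum term are used in [Duc17, §3.3], and the estimate following (3.3) is the one behind Theorem 0 of [EG73].

The tools also have precedents. The IR degree is the large-distance counterpart of Steinmann's scaling degree [Ste71]. Lemma 3.2 is a version of the moment asymptotic expansion [EK02], and its proof mirrors the extension theorem of [BF00]. Replacing the splitting by a local factorization is the device of Popineau and Stora [PS16] for the ultraviolet problem.

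The simplification comes from applying this device at infinity, to the time-ordered and retarded products alike, and from scaling the variables of the observables together with those of the vertices. Lemmas 3.2, 3.3 and 3.5 then replace the eleven lemmas and theorems of [Duc17, §§5.3–5.5]. In particular, the following are no longer needed:

- the causal distribution and its splitting;
- the Fourier transform of the splitting function and the singular convolution estimates for it;
- the geometric estimate on the supports of advanced and retarded products;
- the Riesz distribution;
- the two separate IR-indices, with their three product rules.

The compatibility of **N.wAL** with unitarity, covariance and the Ward identities is a separate result [Duc17, Chapter 6], which we do not revisit.

## Appendix A. The IR-index

In [Duc17] one writes $u(q,q')=O^{\mathrm{dist}}(|q|^\sigma)$ if, near the origin, $u$ is a finite sum $\sum_\alpha\partial_q^\alpha u_\alpha$ of derivatives of continuous functions with $|u_\alpha|\le C|q|^{\sigma+|\alpha|}$. Two indices are defined for $d\in\mathbb Z$.

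- A distribution $t(y,x)$ has IR-index $d$ with respect to $y$ if $\widetilde{ft}=O^{\mathrm{dist}}(|q|^\sigma)$ for all $\sigma<d$ and all Schwartz functions $f(x)$. Here $q$ is dual to $y$.
- A translation-invariant $t$ has $\underline{\text{IR}}$-index $d$ if $\widetilde{\underline t}=O^{\mathrm{dist}}(|q|^\sigma)$ for all $\sigma<d$.

The next lemma is a structure theorem of the kind found in [Łoj57, Mey98].

**Lemma A.1.** *Let $t\in\mathcal S'(\mathbb R^N\times\mathbb R^{N'})$ with $N\ge1$ and $N'\ge0$, and let $d\in\mathbb Z$. Suppose that $t(g_\epsilon\otimes f)=O(\epsilon^\sigma)$ for all Schwartz functions $g,f$ and all $\sigma<d$. Then $t$ has IR-index $d$ with respect to $y\in\mathbb R^N$.*

*Proof.* Fix $f$ and $\sigma\in(d-1,d)$, and put $t_{q'}(g)=t(g\otimes fe^{iq'\cdot x})$. By the Banach–Steinhaus theorem for bilinear forms, the hypothesis and (3.1) hold for $t_{q'}$ uniformly in $|q'|\le1$.

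Choose $L\in\mathbb N$ with $k:=d+2L>r$, and let $E_k(z)=e^{iz}-\sum_{0\le l<k}(iz)^l/l!$. Define
$$u_0=t_{q'}\big(\psi_0\,E_d(q\cdot y)\big),\qquad u_1=\sum_{j\ge1}t_{q'}\big(\psi_j\,|y|^{-2L}E_k(q\cdot y)\big).$$
The function $u_0$ is continuous, and $|u_0|\le C|q|^\sigma$ for $|q|\le1$. By (3.1), the $j$-th term of $u_1$ is at most $C2^{-j(\sigma+2L)}\min(\lambda^k,\lambda^{k-1})$ with $\lambda=2^j|q|$. As in Lemma 3.2, the series converges locally uniformly and $|u_1|\le C|q|^{\sigma+2L}$.

Since $(-\Delta_q)^LE_k(q\cdot y)=|y|^{2L}E_d(q\cdot y)$, we have, in the sense of distributions,
$$u_0+(-\Delta_q)^Lu_1=\lim_{j\to\infty}t_{q'}\big(\chi(2^{-j}y)\,E_d(q\cdot y)\big)=\widetilde{ft}(q,q').$$
The polynomial part of $E_d$ drops out because $t_{q'}(\chi(2^{-j}y)\,y^\gamma)=O(2^{-j(\sigma-|\gamma|)})$ for $|\gamma|<d$. ∎

For $N'=0$ the converse also holds. Pair $\sum_\alpha\partial^\alpha u_\alpha$ with $\epsilon^{-N}\tilde\phi(-q/\epsilon)$ and integrate by parts. This gives $O(\epsilon^\sigma)$, and the complement of a neighbourhood of the origin contributes $O(\epsilon^\infty)$.

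Thus $t$ has $\underline{\text{IR}}$-index $d$ exactly when $\underline t$ has IR degree $d$. By Theorem 3.7(A), **N.wAL** is therefore equivalent to the condition **N.wAL′** of [Duc17], which requires the $\underline{\text{IR}}$-index $4-w(I)$ for the VEVs of all products of time-ordered products of subvertices. Together with Theorem 3.7(B), this is [Duc17, Theorem 5.6.1].

Finally, let $u$ be massless with $w(I)+\dim u>0$. Then $1-w(I)-\dim u\le\min(0,1-w(I))$. Theorem 3.8 and Lemma A.1 show that $\langle\operatorname{Adv}(I;J^{(u)})\rangle$ has IR-index $1-w(I)-\dim u$. For $I=\emptyset$ this says only that $\widetilde{ft}$ is continuous, which is clear. This is part (A) of [Duc17, Theorem 5.6.2], and part (B) is the case $w(I)=0$ of Theorem 3.8.
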